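# Computable one-step Church–Rosser strategies via the bang calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a computable function that contracts one β-redex in each non-normal λ-term, in such a way that the orbits of any two convertible terms meet. This answers a question of Bergstra and Klop (1979). The same holds for the call-by-value λ-calculus, the bang calculus, combinatory logic and every finite orthogonal term rewriting system. The main step bounds the height of the join of two reductions in terms of the heights of their endpoints alone. It follows that conversion between recurrent terms is decidable. Following Faggian and Guerrieri, we prove this once in the bang calculus and transfer it to call-by-name and call-by-value.

## 1. Introduction

A *one-step strategy* for a rewriting relation → is a function F on terms such that a → F(a) if a is not normal, and F(a) = a otherwise. It has no memory: it sees only the current term. It is

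- *cofinal* if a →\* b implies b →\* Fᵐ(a) for some m;
- *Church–Rosser* if, whenever a and b are convertible, Fᵐ(a) = Fⁿ(b) for some m and n.

Equality of terms is syntactic, up to renaming of bound variables. Every Church–Rosser strategy is cofinal, and hence normalizing.

### Previous results

Bergstra and Klop [3] constructed a computable Church–Rosser strategy for the λ-calculus that performs many steps at a time. They asked whether there is a computable one-step one; see also [2, Ch. 13]. Without computability, one-step Church–Rosser strategies exist in every countable confluent system. See [11], and [10] for related non-effective constructions in uncountable systems.

The strongest effective one-step results I know are Statman's [20], for combinatory logic. He gave a computable one-step cofinal strategy, answering [2, 13.6.6] for combinators. He also gave a computable one-step Church–Rosser *conversion* strategy, which may expand as well as reduce. Problem 8 of the TLCA list [19] asks which of his results carry over to the λ-calculus, where residuals of disjoint redexes can become nested. To my knowledge, the question of Bergstra and Klop has remained open for both calculi, and the cofinal question has remained open for the λ-calculus.

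The known bounds on common reducts in the λ-calculus, due to Ketema and Simonsen [14] and Fujita [13], depend on the lengths of the given reductions.

### New results

We consider the following systems:

1. the λ-calculus with β-reduction;
2. Plotkin's call-by-value λ-calculus;
3. the bang calculus;
4. any orthogonal first-order term rewriting system (TRS) with finitely many symbols and rules, such as combinatory logic.

**Theorem A.** Each of these systems has a computable one-step Church–Rosser strategy.

This answers the question of Bergstra and Klop, and the cofinal and Church–Rosser parts of TLCA Problem 8.

A term is *recurrent* if each of its reducts reduces back to it (cf. [23]). Recurrent terms are the main obstacle to Theorem A. A memoryless strategy never leaves a cycle that it has entered, so it must never create two cycles in one conversion class. Conversion is undecidable in general, but the case we need is decidable.

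**Theorem B.** For each of these systems there is an algorithm that, given two recurrent terms, halts and decides whether they are convertible.

The *height* ht(T) of a term is the largest number of nodes on a branch of its syntax tree. The *join* of two coinitial reductions is the common reduct obtained by the usual tiling with residuals, recalled in §2.

**Theorem C.** For the bang calculus there is a computable function H with the following property. If T →\* X and T →\* Y, and ht(X), ht(Y) ≤ h, then the join of these reductions has height at most H(h). For an orthogonal TRS the same holds with H(h) = 2h.

The bound does not depend on T, on the lengths of the reductions, or on their intermediate terms.

### Method

The key idea of Faggian and Guerrieri [12] is to prove a rewriting property once in the bang calculus, and to transfer it to call-by-name and call-by-value along linear-logic translations that preserve the relevant structure. They do this for factorization and normalization. We do it for Theorem B (§6).

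In the bang calculus only boxes can be copied or erased. Expanding each box into the copies actually used reduces Theorem C to a statement about linear terms (§§4–5). That statement follows from a finiteness lemma of Coquand (§3). Finally, §7 derives Theorem A from Theorem B by an abstract construction.

## 2. Developments

The λ-calculus has the rule (λx.t)s → t{s/x}. The call-by-value calculus [18] restricts s to *values*, that is, variables and abstractions. The bang calculus [8], in the form used in [12], has the terms and rule

  T, S ::= x | λx.T | T S | !T,    (λx.T) !S → T{S/x}.

All rules apply in arbitrary contexts.

Let U and V be sets of redex occurrences in T. Write T/U for the result of a complete development of U, and V/U for the set of residuals of V in T/U. If V ⊆ U, then V/U = ∅. We use the standard parallel moves theorem:

> **(PM)** (T/U)/(V/U) = T/(U∪V) = (T/V)/(U/V), and the three routes induce the same descendant relation on nodes.

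This holds for β-reduction, for orthogonal TRSs, and for orthogonal combinatory reduction systems, of which the bang calculus is one [2, 16, 22]. It holds for call-by-value because residuals of call-by-value redexes along call-by-value steps are again call-by-value redexes.

Write T ⇒ T′ if T′ = T/U for some U. Let g(T) be the result of developing all redexes of T. The following properties hold in all our systems (cf. [21]).

- **(A1)** From a one can compute g(a) and the finite sets {b : a → b} and {b : a ⇒ b}.
- **(A2)** The relation ⇒ is reflexive and contains →. If a ⇒ b, there is a path a = a₀ → ⋯ → aₙ = b with aᵢ ⇒ b for every i. We call it a *refinement* of a ⇒ b.
- **(A3)** If a ⇒ b, then b ⇒ g(a).

For (A2), repeatedly contract an innermost member of the set being developed. Property (A3) is an instance of (PM).

Two sequences of developments T₀₀ ⇒ ⋯ ⇒ T_{m0} and T₀₀ ⇒ ⋯ ⇒ T_{0n}, with specified redex sets U_{i0} and V_{0j}, determine a *grid*:

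  T_{i+1,j} = T_{ij}/U_{ij},   T_{i,j+1} = T_{ij}/V_{ij},

  U_{i,j+1} = U_{ij}/V_{ij},   V_{i+1,j} = V_{ij}/U_{ij}.

Their *join* is T_{mn}. We prove Theorem C for such sequences, which include ordinary reductions.

## 3. Bounded plays are finite

A *play* has moves 0, 1, 2, …, finitely or infinitely many. Each move r > 0 has a pointer φ(r) ∈ view(r), where

  view(0) = ∅,  view(1) = {0},  view(r+1) = {r} ∪ view(φ(r)) for r > 0.

Thus every element of view(r) is smaller than r. The *rank* of r is the number of pointer steps from r to 0. A play is *h-bounded* if all ranks and all cardinalities of views are at most h.

The next lemma is due to Coquand [7]. See also [6], and [5] for quantitative versions. We include a proof.

**Lemma 1.** There is a computable function ℓ such that every h-bounded play is finite, with last move at most ℓ(h).

*Proof.* Suppose there is an infinite h-bounded play. Choose one whose largest rank d is minimal. Then d ≥ 1. For each move r of rank d, call the interval [φ(r), r] a *block*. No move points to such an r.

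We claim that for s > r,

  view(s) ∩ [φ(r), r] ⊆ {r}, and hence φ(s) ∉ [φ(r), r].  (1)

For s = r+1 this follows from the definition. If it holds up to s, then either φ(s) < φ(r) or r < φ(s) < s. In both cases it holds for view(s+1) = {s} ∪ view(φ(s)).

By (1), two blocks are disjoint or nested, and a strictly larger block has a strictly smaller left end. So each block lies in a maximal one. Let K be the set of moves outside all blocks.

If K is finite, a final segment of the play consists of adjacent maximal blocks. Crossing a block enlarges the view by one element, since view(r+1) = {r} ∪ view(φ(r)). This contradicts boundedness.

So K = {k₀ < k₁ < ⋯} is infinite. By (1), moves in K point into K. In particular k₀ = 0. Only adjacent maximal blocks lie between kᵢ and k_{i+1}, and crossing them adds no element of K to the view. Hence

  view(k_{i+1}) ∩ K = view(kᵢ+1) ∩ K.

This set is {0} for i = 0, and {kᵢ} ∪ (view(φ(kᵢ)) ∩ K) for i > 0. After renumbering, K is therefore an infinite h-bounded play with all ranks below d. This is a contradiction.

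The finite h-bounded plays form a finitely branching tree under extension. By König's lemma it is finite. Generating it exhaustively computes ℓ(h). ∎

## 4. Joins of linear reductions

*Linear terms* are given by

  t, s ::= ξ | λᵉ(ξ₁,…,ξₙ).t | t @ᵉ s | ⟨t₁,…,tₙ⟩ᵉ | □₁t | □₂t | ∗  (n ≥ 0).

Each bound variable occurs exactly once in its scope, and each free variable occurs once. The symbols □₁, □₂ and ∗ are inert. We omit the subscript of □ when it is irrelevant.

A term is *well labelled* if each label e that occurs in it occurs on exactly one abstraction, one application and one tuple. These three nodes, and the variable occurrences bound by that abstraction, *belong to e*. The only rule, called *firing e*, is

  (λᵉ(ξ₁,…,ξₙ).t) @ᵉ ⟨s₁,…,sₙ⟩ᵉ → t{s₁/ξ₁,…,sₙ/ξₙ}.

Inspection of the rule gives four facts.

- **(L1)** Firing e deletes the nodes belonging to e. Every other node survives exactly once.
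- **(L2)** Distinct redexes survive each other's firing, and the two firings commute.
- **(L3)** If one node is above another and both survive, it remains above the other.
- **(L4)** If a node and one of its children both survive, the latter remains that child of the former.

**Lemma 2.** Let t be closed and well labelled. Suppose that

  t →\* u →\* □ⁿ∗  and  t →\* v,

and that no label occurs in both u and v. If ht(u), ht(v) ≤ h, then n ≤ ℓ(4h).

*Proof.* Assume n ≥ 1. We construct a 4h-bounded play whose last move is at least n.

**Step 1: removing common work.** If some redex of t is fired in both t →\* u and t →\* v, use (L2) to fire it first in both, and replace t by the smaller result. So we may assume that there is no such redex.

Then no label at all is fired in both reductions. (This is a stability property familiar from linear calculi; cf. [1].) Suppose otherwise, and let e be the first such label along t →\* u. As e is not a redex of t, some child p of the application labelled e is not the abstraction or tuple required there. By (L4), p is deleted before e fires, in both reductions. So the label to which p belongs is fired before e in both. This contradicts the choice of e.

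Every label of t is now fired in exactly one of the two reductions. Call it *red* if it is fired in t →\* u, and *blue* otherwise. A node has the colour of the label to which it belongs.

**Step 2: colouring the inert nodes.** Put Iₑ(s) = (λᵉ().s) @ᵉ ⟨⟩ᵉ, so that Iₑ(s) → s. Replace each subterm □s of t by Iₑ(I_{e′}(s)), with a fresh red label e and a fresh blue label e′. Call the result w. Every node of w other than ∗ is coloured.

Replaying the given reductions and then firing new labels gives three reductions:

- w →\* u′, firing exactly the red labels;
- w →\* v′, firing exactly the blue labels;
- w →\* ∗, firing all labels.

Each □ of u or v has become one Iₑ in u′ or v′. Hence ht(u′), ht(v′) ≤ 2h.

**Step 3: the thread.** Define a partial map σ on the nodes of w:

- σ sends the application labelled e to the root of the body of the abstraction labelled e;
- σ sends the i-th variable of that abstraction to the root of the i-th component of the tuple labelled e.

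The parent of σ(p) belongs to the same label as p.

Identify each node of w with the edge entering it, giving the root a dangling edge. Firing e deletes the two edges leaving its application. It splices the edge entering the application to the edge leaving the abstraction. It also splices the edge entering the i-th variable to the i-th edge leaving the tuple.

By induction along any reduction from w, each edge of the current term is therefore a splice

  p, σ(p), …, σᵏ(p)

of edges of w. Here p is the root of w, or the corresponding child in w of the node that the edge leaves. The node σᵏ(p) is the one that the edge enters, and the earlier nodes have been deleted. The current splices and those deleted so far partition the nodes of w.

The two splices deleted when e fires start at the children in w of its application. They end at its abstraction and its tuple, where σ is undefined. So they do not depend on the reduction. Call them the *chains of e*. Using w →\* u′ if e is red, and w →\* v′ if e is blue, we see that every node in these chains has the colour of e.

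The reduction w →\* ∗ shows that the nodes outside all chains form one σ-sequence from the root of w to ∗. Call it the *thread*.

A *border* is a coloured node of w that is the root or differs in colour from its parent. No node of a chain is a border. A coloured node σ(p) of the thread is a border exactly when its colour differs from that of p. So the borders, listed in thread order as b₀, …, b_q, are the first nodes of the maximal monochromatic segments of the thread. Their colours alternate. The n blue applications added in Step 2 are borders other than the root, so q ≥ n.

Give the index r the colour of b_r. For r > 0, let b_{φ(r)} be the nearest border properly above b_r in w. All nodes from b_{φ(r)} down to the parent of b_r have the colour opposite to r.

**Step 4: φ is a play.** Insert an inert unary marker [r] on the edge entering each b_r. No marker lies on a chain, so the reductions to u′ and v′ can still be performed. Let A(r) and B(r) be the sets of indices of the markers properly above [r] in the marked u′ and the marked v′, respectively. Then A(0) = B(0) = ∅. For red r we have

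  A(r+1) = {r} ∪ A(r)  if r < q,  (2)

  A(r) = {φ(r)} ∪ A(φ(r))  if r > 0.  (3)

For (2), the thread between [r] and [r+1] consists of red nodes. They are all spliced out in u′, so [r+1] becomes the child of [r]. For (3), the path in w between [φ(r)] and [r] consists of blue nodes, and it persists in u′ by (L4). For blue r the same equations hold with B in place of A. By (L3),

  every marker above [r] in w has its index in A(r) ∩ B(r).  (4)

For blue r, define view(r) to be the set of red elements of A(r). For red r, define it to be the set of blue elements of B(r). Then view(0) = ∅ and view(1) = {0}. Equations (2) and (3), and their blue versions, give view(r+1) = {r} ∪ view(φ(r)) for 0 < r < q. By (4), φ(r) ∈ view(r). So φ is a play.

By (2) and (3), the markers on a branch of the marked u′ alternate in colour. Each blue marker [r] has the surviving node b_r as its child. A branch thus carries at most 2h blue markers, and at most 4h+1 markers in all. Hence |A(r)| ≤ 4h, and symmetrically |B(r)| ≤ 4h. This bounds the views and, by (4), the ranks. Lemma 1 gives n ≤ q ≤ ℓ(4h). ∎

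## 5. Proof of Theorem C

### 5.1. The bang calculus

We approximate bang terms by linear terms, in the tradition of [9, 15, 17]. Each linear variable is given a *sort*, which is a variable of the bang calculus. There are infinitely many linear variables of each sort. Define t ◁ T by the following rules.

- ∗ ◁ T for every T.
- ξ ◁ x if ξ has sort x.
- λᵉ(ξ₁,…,ξₙ).t ◁ λx.T if t ◁ T and ξ₁,…,ξₙ are exactly the free variables of t of sort x.
- t @ᵉ s ◁ T S if t ◁ T and s ◁ S.
- ⟨t₁,…,tₙ⟩ᵉ ◁ !T if tᵢ ◁ T for all i.
- If t ◁ T, then □₁t ◁ T S, □₂t ◁ S T and □₁t ◁ !T. If moreover t has no free variable of sort x, then □₁t ◁ λx.T.

If t ◁ T, each node of t *lies over* a determined node of T at the same depth. In particular ht(t) ≤ ht(T).

Induction on P gives the following substitution property and its converse.

> **(S)** Let p ◁ P, let ξ₁,…,ξₙ be the free variables of p of sort x, and let sᵢ ◁ Q for all i. Then p{s₁/ξ₁,…,sₙ/ξₙ} ◁ P{Q/x}. Conversely, every t ◁ P{Q/x} has this form.

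As usual, variables are chosen apart. For the converse, cut out the subterms of t whose roots lie over roots of substituted copies of Q, and replace them by fresh variables of sort x. No binder of p binds a variable in these subterms, because the substitution of Q is capture-free.

Let t ◁ T, and let U be a set of redexes of T. Call t *U-ready* if every node other than ∗ that lies over the root of a member of U is the root of a redex of t. In that case let t/U be the result of firing these redexes. The order is irrelevant by (L2).

**Lemma 3.**

(a) If t ◁ T is U-ready, then t/U ◁ T/U. Each surviving node other than ∗ lies over a descendant of the node over which it lay before.

(b) Every t′ ◁ T/U equals t/U for some U-ready t ◁ T. If t′ is closed and well labelled, t can be chosen so too.

(c) A term t ◁ T is (U∪V)-ready if and only if it is U-ready and t/U is (V/U)-ready. In that case (t/U)/(V/U) = t/(U∪V).

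*Proof.* We prove (a) and (b) by induction on T. The case of ∗ is trivial. If the root of T is not in U, keep the root of the linear term and apply the induction hypothesis to its children. This preserves the side conditions on variables, since firing preserves free variables.

Suppose T = (λx.P) !Q has its root in U. Then T/U = (P/U){(Q/U)/x}.

For (a), t is a redex (λᵉ(ξ₁,…,ξₙ).p) @ᵉ ⟨s₁,…,sₙ⟩ᵉ with p ◁ P and sᵢ ◁ Q. The term t/U is p/U with each ξᵢ replaced by sᵢ/U. Apply the induction hypothesis and (S).

For (b), use (S) to write t′ = p′{s′₁/ξ₁,…,s′ₙ/ξₙ} with p′ ◁ P/U and s′ᵢ ◁ Q/U. The induction hypothesis gives p ◁ P and sᵢ ◁ Q. Take t = (λᵉ(ξ₁,…,ξₙ).p) @ᵉ ⟨s₁,…,sₙ⟩ᵉ with e fresh. The construction preserves free variables, and uses each added label on one abstraction, one application and one tuple.

For (c), both conditions imply that t is U-ready, so assume this. Let ν be a node other than ∗ lying over the root of a member of V∖U. The node ν and its children lie over the application, abstraction or box of that redex. None of these three nodes is consumed by a member of U. So ν and its children survive in t/U. By (L4), ν is the root of a redex in t if and only if it is one in t/U. By (a), these nodes ν are exactly the nodes of t/U, other than ∗, that lie over roots of members of V/U. This proves the equivalence, and the equation follows from (L2). ∎

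Now consider a grid with ht(T_{m0}), ht(T_{0n}) ≤ h. A longest branch of T_{mn} gives an approximant

  t_{mn} = □ᵏ∗ ◁ T_{mn},  where k = ht(T_{mn}) − 1.

Use Lemma 3(b) to pull it back along the boundary route T₀₀ ⇒\* T_{m0} ⇒\* T_{mn}. This gives closed, well-labelled approximants along that route.

Fill in the remaining approximants one tile at a time, with j increasing and, for each j, with i decreasing. Suppose that

  t_{i+1,j} = t_{ij}/U_{ij}  and  t_{i+1,j+1} = t_{i+1,j}/V_{i+1,j}.

By Lemma 3(c), t_{ij} is (U_{ij} ∪ V_{ij})-ready. Put t_{i,j+1} = t_{ij}/V_{ij}. By Lemma 3(c) again, t_{i,j+1}/U_{i,j+1} is defined and equals t_{i+1,j+1}.

Let L_{ij} be the set of labels in t_{ij}. Since t_{i+1,j+1} = t_{ij}/(U_{ij} ∪ V_{ij}), we have

  L_{i+1,j+1} = L_{i+1,j} ∩ L_{i,j+1}.

Label sets decrease along reductions, so induction gives L_{ij} = L_{i0} ∩ L_{0j}. As L_{mn} is empty, t_{m0} and t_{0n} share no label. Both have height at most h.

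Lemma 2, applied to t = t₀₀, u = t_{m0} and v = t_{0n}, gives k ≤ ℓ(4h). So we may take

  H(h) = ℓ(4h) + 1.

### 5.2. Orthogonal term rewriting systems

Each node of T/U either descends from a unique node of T, or is *created*, that is, contributed by the right-hand side of a contracted redex.

In a tile, a node created by the step U/V descends, along V/U, from a node created by U. To see this, mark the right-hand-side symbols contributed by the redexes in U∖V and their residuals. Both routes compute the same marked term T/(U∪V). On the route through T/V, the marked symbols are those created by the second step. On the route through T/U, they are created by the first step.

Trace a node of T_{mn} backwards along T_{0n} ⇒\* T_{mn}. If it has no origin in T_{0n}, it descends from a node created by some step T_{in} ⇒ T_{i+1,n}. Applying the observation n times gives it an origin in T_{i+1,0}. By (PM), it descends from that origin also along the route through T_{m0}. So every node of T_{mn} has an origin in T_{0n} or in T_{m0}.

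In a first-order step, if one node of the target is properly above another and both have origins, then the first origin is properly above the second. So on any branch of T_{mn}, at most ht(T_{0n}) nodes have origins in T_{0n}, and at most ht(T_{m0}) have origins in T_{m0}. Hence

  ht(T_{mn}) ≤ ht(T_{m0}) + ht(T_{0n}).

This completes the proof of Theorem C. ∎

## 6. Proof of Theorem B

### 6.1. The bang calculus and orthogonal TRSs

Let a and b be recurrent. Search for a reduction g(a) →\* a, which exists because a is recurrent. This gives a loop

  ρ: a ⇒ g(a) →\* a,

whose first step develops all redexes of a. Let h bound the heights of b and of all terms on ρ.

**Claim.** The terms a and b are convertible if and only if there is a ⇒-path from b to a on which all terms have height at most H(h).

Such a path clearly gives a conversion. Conversely, suppose that a and b are convertible. By confluence and recurrence of b, there is a reduction from a to b, say of length n. Form the grid whose sequence T_{0j} is this reduction, and whose sequence T_{i0} is ρ repeated n times.

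Suppose that V_{i0}, …, V_{i,j−1} are empty. Then so are V_{i+1,0}, …, V_{i+1,j−1}. Moreover T_{ij} = T_{i0} and U_{ij} = U_{i0}. If j < n and U_{i0} contains all redexes of T_{i0}, then V_{i+1,j} = V_{ij}/U_{ij} is empty as well.

So after k ≤ n repetitions of ρ, the first k sets in the current row are empty. After all n repetitions we get T_{mn} = T_{m0} = a. Thus

  b = T_{0n} ⇒ T_{1n} ⇒ ⋯ ⇒ T_{mn} = a.

Each T_{in} is the join of a sequence ending on ρ and a sequence ending in b. By Theorem C it has height at most H(h). This proves the claim.

Reduction introduces no free variables. Up to renaming of bound variables, there are only finitely many terms of height at most H(h) with free variables among those of b. So a finite search decides the condition in the claim.

### 6.2. Transfer to call-by-name and call-by-value

We use the two translations of [12]. The call-by-value one is the refined translation of Bucciarelli et al. [4]. Put ι = λx.x and define

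  xᴺ = x,  (λx.t)ᴺ = λx.tᴺ,  (t s)ᴺ = tᴺ !(sᴺ);

  xⱽ = !x,  (λx.t)ⱽ = !(λx.tⱽ),

  (t s)ⱽ = T sⱽ if tⱽ = !T,  and (t s)ⱽ = (ι tⱽ) sⱽ otherwise.

The case distinction is needed in [12] to preserve levels and normal forms. Here it ensures that recurrence is preserved.

**Lemma 4.** Both translations send recurrent terms to recurrent terms, and both preserve and reflect convertibility.

*Proof.* The call-by-name translation is injective. Moreover, tᴺ → S holds exactly when S = sᴺ for some β-step t → s [12]. The assertions follow, using confluence for reflection.

For call-by-value, consider the bang terms generated by

  M ::= !W | W M | (ι M) M,    W ::= x | λx.M.

Let M† be the λ-term obtained by erasing every ! and replacing each displayed ι M by M. Every tⱽ is generated as an M, and (tⱽ)† = t. Every W† is a value. The grammar is closed under substituting a W for a variable, and † commutes with such substitutions.

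There are two kinds of steps from these terms. A step (ι !W) M → W M leaves the erasure unchanged. A step (λx.M) !W → M{W/x} erases to a call-by-value step. Hence:

(i) If M →\* S, then S is again generated as an M, and M† →\* S†.

Induction on the grammar, using only steps of the first kind, gives:

(ii) M →\* (M†)ⱽ.

The redex of a call-by-value step t → s appears in tⱽ as a redex of the second kind. Contracting it gives some M with M† = s. By (ii):

(iii) If t →\* s, then tⱽ →\* sⱽ.

Let t be recurrent and tⱽ →\* M. By (i), t →\* M†, so M† →\* t. By (ii) and (iii), M →\* (M†)ⱽ →\* tⱽ. Thus tⱽ is recurrent.

Convertibility is preserved by (iii). If tⱽ and sⱽ are convertible, they have a common reduct M. By (i), M† is a common reduct of t and s. ∎

To decide whether two recurrent λ-terms are convertible, in either calculus, translate them and apply §6.1. This proves Theorem B. ∎

## 7. Proof of Theorem A

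Fix a system satisfying (A1)–(A3) in which conversion between recurrent terms is decidable. We use no other property of terms.

The strategy will be a union of finite partial strategies. We define when a partial strategy is *safe*, show that safety is semidecidable, and show that safe partial strategies can always be extended.

### 7.1. Orbits of g

By (A2) and (A3), the system is confluent and a ⇒ g(a). Repeated use of (A3) gives

  a ⇒ b implies gᵏ(a) ⇒ gᵏ(b) ⇒ gᵏ⁺¹(a) for all k.  (5)

By induction on n, if a reduces to b in n steps, then b →\* gⁿ(a). With confluence this gives

  if a and b are convertible, then a →\* gⁿ(b) for some n.  (6)

For a finite set D of terms, put R(D) = {b : d ⇒ b for some d ∈ D}. This set is finite. By (A2),

  if a ⇒ b and b ∉ R(D), then every refinement of a ⇒ b avoids D.  (7)

Call a *bounded* if its g-orbit is finite, and *periodic* if gᵖ(a) = a for some p ≥ 1. Both properties are semidecidable. By (5) and (A1), boundedness is invariant under conversion. So we may speak of bounded and unbounded conversion classes.

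**Bounded classes.** Periodic terms are recurrent by (6). Fix an effective enumeration of the periodic terms. For a bounded class K, let O_K be the g-orbit of the first enumerated term that lies in K.

The finite cycle O_K can be computed from any a ∈ K. Iterate g until a periodic term is found, and compare that term with the enumerated ones by the decision procedure. In particular, we can decide whether two bounded terms lie in the same class. This is the only use of Theorem B.

**Unbounded classes.** If a is unbounded, the terms gᵏ(a) are pairwise distinct, so they eventually leave every finite set. Below, "almost all" means all but finitely many.

**Lemma 5.** Let a and b be convertible and unbounded, and let D be finite. There is an n such that, for almost all k, some reduction from gᵏ(a) to gᵏ⁺ⁿ(b) avoids D.

*Proof.* By (6), choose a = a₀ ⇒ ⋯ ⇒ aₘ = gⁿ(b). Apply gᵏ, using (5). Each aᵢ is unbounded, so for almost all k no gᵏ(aᵢ) lies in R(D). Now use (7). ∎

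### 7.2. Safe partial strategies

A *partial strategy* is a function f with finite domain such that a → f(a) for every a in its domain. Write a →_f b if a → b and either a ∉ dom f or b = f(a). These are the steps that f still permits. Say that a *f-reaches* b if there is a possibly empty →_f-path from a to b.

Call f *safe* if the following two conditions hold.

- Each bounded class K contains a term that all terms of K f-reach.
- If a and b lie in the same unbounded class, then a f-reaches gᵏ(b) for almost all k.

**Lemma 6.** Safety is semidecidable, and the empty partial strategy is safe.

*Proof.* Let D = dom f. A *certificate* for f consists of a set E ⊆ D of bounded terms and a number k ≥ 0, subject to three conditions.

- **(C1)** If d ∈ D∖E and d ⇒ b, then d f-reaches gʲ(b) for some j ≤ k.
- **(C2)** If b ∈ R(D∖E) and 1 ≤ p ≤ k·|R(D)|, then gᵖ(b) ≠ b.
- **(C3)** For each class K meeting E, some term is f-reached by all members of O_K ∪ (E∩K).

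The existence of a certificate is semidecidable. Indeed, boundedness and f-reachability are semidecidable, and (C2) is decidable. Once the members of E are known to be bounded, the finitely many finite sets in (C3) can be computed.

The empty function has a certificate. So it suffices to show that f is safe if and only if it has a certificate.

Suppose f is safe. Let E be the set of all bounded members of D. Then (C1) holds for sufficiently large k. Condition (C2) holds because the terms concerned are unbounded. Condition (C3) follows from safety.

Conversely, let (E, k) be a certificate. We first show:

> **(T)** If a ⇒ b, then a f-reaches a member of E, or a f-reaches b, or else b ∈ R(D∖E) and a f-reaches gʲ(b) for some j ≤ k.

Follow a refinement of a ⇒ b until it first meets D. If it never does, a f-reaches b. If it first meets D at d, then d ⇒ b, and either d ∈ E or (C1) applies. This proves (T).

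Induction on the length of a reduction, using (T) and (5), now gives:

> **(T\*)** If a →\* b, then a f-reaches a member of E or some gʲ(b).

We check safety for each class K.

*Case 1: K is unbounded.* Then K does not meet E. Let a, b ∈ K. By (6), choose n so large that a →\* gⁿ(b) and gʲ(b) ∉ R(D) for all j ≥ n. By (T\*), a f-reaches some gʲ(b) with j ≥ n. By (7), it f-reaches all later terms of this orbit.

*Case 2: K is bounded and meets E.* By (6) and (T\*), every term of K f-reaches a member of O_K ∪ (E∩K). Apply (C3).

*Case 3: K is bounded and does not meet E.* By (6) and (T\*), every term of K f-reaches a member of O_K. It remains to find a term that all members of O_K f-reach. Put

  J = {gⁱ(b) : b ∈ O_K ∩ R(D∖E), 0 ≤ i < k}.

If J is nonempty, then (C2) gives |O_K| > k·|R(D)| ≥ |J|. So in any case there is some s ∈ O_K∖J.

Let a ∈ O_K with a ≠ s, and let n ≥ 1 be least with gⁿ(a) = s. Apply (T) to a ⇒ g(a). It shows that a f-reaches gʲ⁺¹(a) for some j ≥ 0 such that the j skipped terms g(a), …, gʲ(a) all lie in J. As s ∉ J, we have j+1 ≤ n. By induction on n, a f-reaches s. ∎

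**Lemma 7.** Let f be safe and let a → b. There is a safe f′ ⊇ f such that a ∈ dom f′ and (f′)ᵐ(a) = (f′)ⁿ(b) for some m and n, both sides being defined.

*Proof.* Let K be the class of a. We construct a function π on the non-normal terms of K with three properties:

1. c →_f π(c) for every c in its domain;
2. the π-orbits of any two terms of K meet;
3. every finite f′ with f ⊆ f′ ⊆ f ∪ π is safe.

By property 1, π agrees with f wherever both are defined. The lemma then follows by adding to f the value π(a), together with the finitely many values needed for the orbits of a and b to meet. The function π need not be computable.

For f′ as in property 3, every π-step is a →_{f′}-step, and classes other than K are unaffected.

*K is bounded.* Choose s ∈ K that every term of K f-reaches. For c ≠ s, let π(c) be the next term on a shortest →_f-path from c to s. If s is not normal, let π(s) be any →_f-successor of s. Every π-orbit passes through s, which gives all three properties.

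*K is unbounded.* Choose k₀ such that gᵏ(a) ∉ R(dom f) for all k ≥ k₀. Concatenate refinements of gᵏ(a) ⇒ gᵏ⁺¹(a) for k ≥ k₀. By (7), the result is an infinite →_f-path Γ. Applying (7) to singletons shows that each term occurs only finitely often on Γ.

Let c₀ be the first term of Γ, and let c_{i+1} be the term following the last occurrence of cᵢ. Then c₀ →_f c₁ →_f ⋯ has no repetitions, and its terms occur arbitrarily late on Γ. By safety, every term of K f-reaches a term of Γ, and hence some cᵢ.

Put π(cᵢ) = c_{i+1}. For any other c ∈ K, let π(c) be the next term on a shortest →_f-path from c to {c₀, c₁, …}. (This is the usual construction of a spanning tree from a cofinal path; cf. [11].) Properties 1 and 2 hold.

Let f′ be as in property 3. Every c ∈ K f′-reaches cᵢ for almost all i. A final segment of Γ avoids dom f′, so c f′-reaches gᵏ(a) for almost all k. By Lemma 5, for every c′ ∈ K, it also f′-reaches gᵏ(c′) for almost all k. Thus f′ is safe. ∎

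### 7.3. The strategy

Effectively enumerate all steps a₀ → b₀, a₁ → b₁, …. Let f₀ be the empty function. Given a safe fᵢ, search by dovetailing for a partial strategy f_{i+1} ⊇ fᵢ and numbers m, n such that

- f_{i+1} is safe;
- aᵢ ∈ dom f_{i+1};
- (f_{i+1})ᵐ(aᵢ) = (f_{i+1})ⁿ(bᵢ), both sides being defined.

These conditions are semidecidable by Lemma 6. The search succeeds by Lemma 7.

Let F be the union of the fᵢ, extended by the identity on normal forms. To compute F(a), first test whether a is normal. If it is not, run the construction from the beginning until a enters the domain. So F is a total computable one-step strategy, and F(a) depends only on a.

The relation "Fᵐ(a) = Fⁿ(b) for some m and n" is an equivalence relation, because F is a function. By construction it contains every step a → b. Hence it contains convertibility, and F is Church–Rosser. This proves Theorem A. ∎

**Scope.** The strategy is computable, but no efficiency is claimed. For β-reduction it restricts to closed terms and to λI-terms, since both sets are closed under reduction. We do not treat βη-reduction or the other kinds of strategy considered in [20].
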